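# Random walks on directed nearest-neighbour graphs at logarithmic degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto, Sun and Jaakkola proposed recovering a sampling density from the stationary distribution of the random walk on an unweighted directed $k$-nearest-neighbour graph. Their guarantee needs $k$ to be a power of $n$ and assumes an equicontinuity conjecture. We prove unconditional uniform convergence on the flat torus for $k\gg\log n$ in dimension $d\ge3$, and show that this condition is sharp. In dimension two, $k\gg\log^2n$ suffices. We also prove the equicontinuity conjecture for these graphs in the interior of any Euclidean domain with a smooth positive density. The proof applies the local-kernel principle of Berry and Sauer at every scale.

## 1. Introduction

Draw $X_1,\dots,X_n$ independently from a density $p$ in dimension $d$. Join each point by directed edges to its $k$ nearest neighbours, and forget the coordinates. Von Luxburg and Alamgir [9] asked whether $p$ can be recovered from this graph. Hashimoto, Sun and Jaakkola [6] proposed reading it off the stationary distribution $\pi$ of the simple random walk.

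**Previous results.** The best results I know of all require
$$k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}.\tag{1}$$

- The estimator of [9] was proved consistent for $d=1$.
- Weak convergence of $\pi$ was proved in [6] for all $d$. The pointwise limit in [6], and with it the recovery of density and distances, assumes that the functions $n\pi$ are uniformly equicontinuous. The authors conjectured this. They also observed that their simulations succeed at degrees near $\log n$.
- For smooth positive $p$ on the flat torus, Bonis [2] bounded the Wasserstein error of $\pi$ by $C\big(\sqrt{\log n/k}\,(n/k)^{1/d}+(k/n)^{1/d}\big)$.

Condition (1) has a simple source. With $\epsilon=(k/n)^{1/d}$, the drift of one step has mean of order $\epsilon^2$ and noise of order $\epsilon/\sqrt k$. For $k\ll n^{2/(d+2)}$ the noise dominates, and the generator does not converge. The walk is not reversible, so the variational methods used for undirected graphs do not apply.

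**New results.** Let $p$ be a smooth positive density on $\mathbb R^d/\mathbb Z^d$, and put $p_*=p^{1+2/d}/\int p^{2+2/d}$. Our degree condition is $k/n\to0$ together with
$$k\gg\log n\ \ (d\ge3),\qquad k\gg\log^2n\ \ (d=2),\qquad k\gg n^{2/3}\ \ (d=1).\tag{2}$$
Here $\gg$ means that the ratio tends to infinity. Condition (2) is weaker than (1) in every dimension.

**Theorem 1.** Under (2), almost surely the graph is strongly connected for all large $n$, and
$$\max_i|n\pi(X_i)-p_*(X_i)|\to0.$$

**Theorem 2.** If $k\to\infty$ and $k=O(\log n)$, there is $\varepsilon>0$ such that almost surely, for all large $n$, this maximum exceeds $\varepsilon$ for every stationary distribution. Thus (2) is sharp for $d\ge3$.

**Corollary 3.** Assume (2), let $\Omega_d$ be the volume of the unit ball, and set
$$\hat p_i=\pi(X_i)^{d/(d+2)}\cdot\frac1n\sum_j\pi(X_j)^{-d/(d+2)}.$$
Almost surely $\max_i|\hat p_i-p(X_i)|\to0$. If each edge leaving $X_i$ is given length $(k/(n\Omega_d\hat p_i))^{1/d}$, shortest-path distances converge uniformly to the true distances.

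**Theorem 4.** Let $p$ instead be any density on $\mathbb R^d$ that is smooth and positive on an open set $U$. Under (2), almost surely the functions $n\pi$ are uniformly equicontinuous on every compact subset of $U$, for any choice of stationary distributions.

I do not claim that (2) is sharp for $d\le2$. Boundary behaviour, less regular densities and the more general connection radii of [6] are not treated.

**Method.** Berry and Sauer [1] show that a rapidly decaying kernel, whatever its shape, acts at large scales as the diffusion given by its first two moments. Ting, Huang and Jordan [8] made the corresponding computation for nearest-neighbour graphs.

We apply this principle to the averaged transition kernel $Q_t$ at every time scale. The defect $Q_{2t}-Q_t^2$ is a signed local kernel, so its large-scale effect is controlled by its moments. It is also a covariance, and hence small. Its first moment must be much smaller still. We obtain this gain by comparing $p$ with its reflection. Concentration then passes from the averaged kernel to the random one.

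Renormalizing a weakly disordered walk, with symmetry cancelling the drift, goes back to Bricmont and Kupiainen [3]. Bounding sensitivity to the environment by gradients of Green kernels is standard in quantitative homogenization [5].

## 2. Notation

Fix a large integer $m$, which tends to infinity only at the end. Put
$$L=(n/k)^{1/d}/\sqrt m,\qquad \ell=\log L,\qquad\lambda=n/L^d=km^{d/2}.$$
Dilate the torus to side $L$ and set $q(x)=p(x/L)$. Differences $y-x$ denote shortest representatives.

We work with a Poisson process $\omega$ of intensity $\lambda q$. Write $\omega+z$ for the configuration with the point $z$ added, and $D_zF(\omega)=F(\omega+z)-F(\omega)$.

Constants $C,c$ depend only on $d,p$. The symbols $\lesssim$, $O$ and $o$ may also depend on $m$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. A set $\mathcal G$ of configurations is *robust* if, outside an event of negligible probability, it contains $\omega$ and every $\omega+z$. The envelopes $\Phi,\Psi,S$ below lie between $n^{-C}$ and $n^C$, so we drop negligible errors.

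**The limiting diffusion.** Define
$$r=m^{-1/2}(\Omega_dq)^{-1/d},\qquad\sigma^2=mr^2/(d+2),\qquad\beta=\sigma^2\nabla\log q.$$
Let $G(x,\cdot)$ be the periodized Gaussian density with mean $x$ and covariance $\sigma^2(x)I$. This is a normalized prototypical kernel in the sense of [1].

Let $T_t$ be the heat kernel of $\frac12\sigma^2\Delta+\beta\cdot\nabla$. Its invariant density is $\rho=L^{-d}q^{2+2/d}/\int p^{2+2/d}$. We use these standard parametrix estimates [4]:

- $|\nabla_x^iT_t(x,y)|\le Ct^{-(d+i)/2}e^{-c|x-y|^2/t}$ for $i\le3$ and $t\le L^2$;
- $T_t\ge cL^{-d}$ for $t\ge L^2/3$;
- $T_1=G+o(1)e^{-|x-y|}$.

The first and second *moments* of a kernel $A$ at $x$ are the integrals of $y-x$ and $(y-x)^{\otimes2}$ against $A(x,dy)$. By Itô's formula, those of $T_1$ are $\beta+O(L^{-2})$ and $\sigma^2I+O(1/L)$.

**Reflection.** Choose any point as the origin. Primes denote objects built from $q'(x)=q(-x)$, so our deterministic kernels satisfy $A'(x,y)=A(-x,-y)$. All estimates are uniform in the choice of origin.

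**Envelopes.** Unless stated otherwise, times are integers in $[1,L^2]$. Put $\Lambda=\sqrt k+\ell$ and
$$\Phi_t(x,y)=t^{-d/2}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-d-4},\qquad \theta_t(x,y,\dots)=\frac\Lambda L(\sqrt t+|x|+|y|+\cdots),$$
and let $\Psi_t(x,y)=\theta_t(x,y)\Phi_t(x,y)$.

Since $\Phi_t\asymp\min(t^{-d/2},t^2|x-y|^{-d-4})$, the smaller of $\Phi_a(x,z)$ and $\Phi_b(z,y)$ is at most $C\Phi_{a+b}(x,y)$. Hence
$$\Phi_a(x,z)\Phi_b(z,y)\le C\Phi_{a+b}(x,y)\big(\Phi_a(x,z)+\Phi_b(z,y)\big).\tag{3}$$
Integrating gives
$$\int\Phi_a(x,z)\Phi_b(z,y)\,dz\le C\Phi_{a+b}(x,y).\tag{4}$$
If $a+b\le Ct$, inserting $\theta_t(z)$ on the left of (4) costs a factor $C\theta_t(x,y)$ on the right.

For $\Gamma\in\{\Phi,\Psi\}$, let $|A|_t^\Gamma$ be the least $K$ such that
$$|A(x,y)|\le K\Gamma_t(x,y),\qquad |A(\hat x,y)-A(x,y)|\le Kt^{-1/2}\Gamma_t(x,y)\quad\text{for }|\hat x-x|\le1.$$

Finally, put
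$$\alpha_t=t^{-1/2}\sum_{i\le t}i^{(1-d)/2},\qquad v=\sum_{i\le L^2}i^{-d/2}.$$
The sum of $\alpha_\tau$ over dyadic $\tau$ is at most $Cv$. We have $v\asymp1,\ell,L$ for $d\ge3$, $d=2$, $d=1$ respectively. So (2) gives
$$v\log n/k\to0,\qquad v\Lambda/k\to0.\tag{5}$$

## 3. Local kernels across scales

This section is deterministic.

**Proposition 5.** Let $\eta>0$ be small in terms of $d,p$. Let $Q_s$, $s\le t_0\le L^2$, be signed kernels with $Q_s1=1$. Put $E_s=Q_s-Q_{\lfloor s/2\rfloor}Q_{\lceil s/2\rceil}$. Assume the following for every origin.

(a) $|Q_1-T_1|\le C\eta e^{-|x-y|}$ and $|Q_1-Q_1'|\lesssim\Psi_1/\Lambda$. The first moment of $Q_1-T_1$ is $o(1/L)$, and the second is $o(1/\ell)$.

(b) For $2\le s\le t_0$,
$$|E_s|\lesssim\frac{\alpha_s}k\Phi_s,\qquad|E_s-E_s'|\lesssim\frac{\alpha_s}k\Psi_s,\qquad|E_s|_s^\Phi+|E_s-E_s'|_s^\Psi\lesssim\frac vk.$$

Then, uniformly in $s\le t_0$,
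$$|Q_s-T_s|_s^\Phi\le C\eta+o(1),\qquad|Q_s-Q_s'|_s^\Psi\le C_m+o(1).$$
The constants $C$ and $C_m$ do not depend on the implied constants in (b).

We need a second-order norm. Put $\zeta_t=1+\ell\sqrt t/L$. Let $\|A\|_{\tau,t}^\Gamma$ be the least $K\ge|A|_t^\Gamma$ for which there are vectors $g(x,y)$ with $|g|\le Kt^{-1/2}\Gamma_t$ and, for all $x,\hat x,y$,
$$|A(\hat x,y)-A(x,y)-g\cdot(\hat x-x)|\le K\zeta_t\big(\chi\,\Gamma_t(x,y)+\min(1,\chi)\,\Gamma_t(\hat x,y)\big).\tag{6}$$
Here $\chi=(\tau+|\hat x-x|^2)/t$. This norm is nonincreasing in $\tau$, and $\|T_t\|_{1,t}^\Phi\le C$.

**Lemma 6.** Let $t=\sum_is_i$ with $s_i\in[\tau/2,\tau]$. Put $a_i=\sum_{j<i}s_j$ and $b_i=\sum_{j>i}s_j$. Suppose that:

- $\|A_i\|^\Phi_{\tau,a_i}\le1$ and $\|B_i\|^\Phi_{\tau,b_i}\le1$, except that a factor of duration zero is the identity;
- $F_i1=0$, $|F_i|\le\varepsilon\Phi_\tau$ and $|F_i|_\tau^\Phi\le\tilde\varepsilon$;
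- the first moment of $F_i$ is at most $\kappa\tau/L$ in norm.

Then
$$\Big\|\sum_iA_iF_iB_i\Big\|_{\tau,t}^\Phi\le C(\varepsilon\ell+\tilde\varepsilon+\kappa).$$
If $\Phi$ is replaced by $\Psi$ in the hypotheses on one of the three families, the conclusion holds with $\Psi$.

*Proof.* Drop the index $i$. We first show that
$$|FB|\le Ce_b\Phi_{b+\tau},\qquad e_b=\frac{\varepsilon\zeta_b\tau}{b+\tau}+\frac{\kappa\tau}{L\sqrt{b+\tau}}.\tag{7}$$
This is clear for $b=0$. Otherwise integrate the expansion (6) of $B$ against $F(x,d\hat x)$. The constant term vanishes, and the linear term gives the $\kappa$ term. For the remainder use:

- $\int\Phi_\tau(x,\hat x)\chi\,d\hat x\le C\tau/b$;
- $\Phi_b(\hat x,y)\le C\Phi_b(x,y)$ when $|\hat x-x|\le\sqrt b$;
- $\Phi_\tau(x,\hat x)\le C(\tau/b)^2\Phi_b(x,\hat x)$ when $|\hat x-x|>\sqrt b$, followed by (4).

This proves (7).

For $a>0$, integrate the bounds on $A$ against (7). Measured at time $t$, the size of $AFB$ is at most $Ce_b$. Its unit differences and its vector $g$ cost a further factor $\sqrt{t/a}$. Its remainder in (6) has coefficient $C\zeta_a(t/a)e_b$ in place of $K\zeta_t$. Split the sums at $a=t/2$ and use $\sum_{a>0}\zeta_a\tau/a\le C\ell$. This gives
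$$\sum_{a>0}\sqrt{\frac ta}\,e_b\le C\Big(\varepsilon\ell+\frac{\kappa\sqrt t}L\Big),\qquad\sum_{a>0}\zeta_a\frac ta\,e_b\le C\Big(\varepsilon\ell\zeta_t+\frac{\kappa\ell\sqrt t}L\Big).\tag{8}$$
These bounds suffice because $\ell\sqrt t/L\le\zeta_t$.

For $a=0$, (7) gives the size bound and also (6) with $g=0$. For unit differences, $F(\hat x,\cdot)-F(x,\cdot)$ has mass zero and is bounded by $\tilde\varepsilon\tau^{-1/2}\Phi_\tau$. This suffices if $b=0$. If $b>0$, integrate it against $B(u,y)-B(x,y)$. For $|u-x|\le\sqrt b$, chaining bounds this increment by $C(1+|u-x|)b^{-1/2}\Phi_b(x,y)$. For the other $u$, use the tail bound above. The result is at most $C\tilde\varepsilon t^{-1/2}\Phi_t$.

With one envelope $\Psi$, use the weighted form of (4) and the finite third moment of $\Phi_\tau$. If $\Psi$ is on $F$, the $\kappa$ terms carry no weight $\theta$. They are still admissible by (8), since $(\ell\sqrt t/L)\Phi_t\le\Psi_t$. ∎

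*Proof of Proposition 5.* Write
$$Q_1^t-T_t=\sum_{a+b=t-1}Q_1^a(Q_1-T_1)T_b.$$
Taylor's formula with third-order remainder and (a) give
$$|(Q_1-T_1)T_b|\le\Big(\frac{C\eta}{(1+b)^{3/2}}+\frac{o(1/\ell)}{1+b}+\frac{o(1/L)}{\sqrt{1+b}}\Big)\Phi_{b+1}.$$
Sum as in (8). The first term is summable and produces no logarithm. The term $a=0$ is controlled by its size alone. Thus
$$\|Q_1^t-T_t\|_{1,t}^\Phi\le(C\eta+o(1))\max\Big(1,\max_{0<a<t}\|Q_1^a\|^\Phi_{1,a}\Big).$$
By induction on $t$, the left side is at most $C\eta+o(1)$.

Next apply Lemma 6 to $Q_1^t-Q_1'^{\,t}=\sum Q_1'^{\,a}(Q_1-Q_1')Q_1^b$, with $\varepsilon,\tilde\varepsilon\lesssim1/\Lambda$ and $\kappa\lesssim1$. It gives $\|Q_1^t-Q_1'^{\,t}\|_{1,t}^\Psi\le C_m$.

The first moments of $E_s$ and $E_s'$ at the origin are opposite. Therefore
$$\Big|\int y\,E_s(0,y)\,dy\Big|\lesssim\frac{\alpha_s}k\int|y|\,\Psi_s(0,y)\,dy\lesssim\frac{\Lambda\alpha_s}k\cdot\frac sL.\tag{9}$$
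The origin is arbitrary, so this bound holds at every point.

For dyadic $\tau$, let $\mathcal W_\tau$ be the finite set of products of kernels $Q_s$ with $s\in[\tau/2,\tau]$ and total duration $t\le t_0$. Define
$$K_\tau=1+\max_{A\in\mathcal W_\tau}\|A\|^\Phi_{\tau,t},\qquad\tilde K_\tau=\max_{A\in\mathcal W_\tau}\|A-A'\|^\Psi_{\tau,t}.$$
Given $A\in\mathcal W_{2\tau}$, split each factor with $s>\tau$ into its two halves. This gives $A^\circ\in\mathcal W_\tau$, and
$$A-A^\circ=\sum_iA_iF_iB_i.$$
Here $A_i$ is an initial segment of $A$, $B_i$ is a final segment of $A^\circ$, and $F_i$ is $E_{s_i}$ or zero. Lemma 6, (b) and (9) give
$$\|A-A^\circ\|_{2\tau,t}^\Phi\le\gamma_\tau K_\tau K_{2\tau},\qquad\gamma_\tau\asymp(\Lambda\alpha_\tau+v)/k.$$
Subtracting the primed identity one factor at a time gives also
$$\tilde K_{2\tau}\le\tilde K_\tau+\gamma_\tau\big(\tilde K_{2\tau}K_\tau+K_{2\tau}K_\tau+K_{2\tau}\tilde K_\tau\big).$$
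By (5), $\sum_\tau\gamma_\tau\lesssim v\Lambda/k\to0$. The first inequality gives $1/K_{2\tau}\ge1/K_\tau-\gamma_\tau$, so $K_\tau\le K_1+o(1)$. The second then gives $\tilde K_\tau\le\tilde K_1+o(1)$. Repeated splitting turns $Q_s$ into $Q_1^s$ with total error $o(1)$. ∎

## 4. Comparing a Poisson process with its reflection

We use four standard facts about bounded functionals.

**Concentration** (Wu [10]). If $|D_zF|\le s(z)$ for all configurations, then
$$\mathbb P(|F-\mathbb EF|>u)\le2\exp\Big(-\frac{cu^2}{\int s^2\lambda q+u\sup s}\Big).\tag{10}$$
This also holds for integrable $F$.

**Poincaré inequality** [7]. $\operatorname{Var}F\le\int\mathbb E(D_zF)^2\lambda q(z)\,dz$.

**Product spaces.** If $\partial_jF$ is $F$ minus its average over coordinate $j$, the martingale decomposition gives
$$|\operatorname{Cov}(F,\hat F)|\le\sum_j\|\partial_jF\|_2\|\partial_j\hat F\|_2.\tag{11}$$

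**Interpolation.** Let $\omega_s,\tilde\omega_s$ share a Poisson process of intensity $s\lambda q$, each completed by an independent one of intensity $(1-s)\lambda q$. The Poisson differentiation formula [7], applied to the three processes, gives
$$\frac d{ds}\mathbb E\,\Xi(\omega_s,\tilde\omega_s)=\int\mathbb E\,D_z^{(1)}D_z^{(2)}\Xi(\omega_s,\tilde\omega_s)\,\lambda q(z)\,dz.\tag{12}$$

**The coupling.** Partition the torus into cubical cells of side between 1 and 2, indexed by their centres $j$. Let $\mu_j,\mu_j'$ be the laws of $\omega,\omega'$ in cell $j$. Put
$$\vartheta_j=\min\big(1,\sqrt k(1+|j|)/L\big).$$
We obtain $\omega'$ from $\omega$ independently in each cell. If $\vartheta_j=1$, draw $\omega'_j$ afresh from $\mu_j'$.

If $\vartheta_j<1$, then $|q'-q|\lesssim\vartheta_j/\sqrt k$ in the cell. The likelihood ratio $Z=d\mu_j'/d\mu_j$ satisfies
$$\log Z=\sum_{x\in\omega_j}\log\frac{q'(x)}{q(x)}-\lambda\int_{\text{cell}}(q'-q).$$
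This has mean $O(\vartheta_j^2)$, and (10) gives $\|Z-1\|_4\lesssim\vartheta_j$. Put $\varphi_j=\min(1,\vartheta_j+|Z-1|)$. With probability $1-\varphi_j$, keep $\omega_j$. Otherwise draw from
$$\tilde\mu_j=\frac{Z-1+\varphi_j}{\mathbb E\varphi_j}\,\mu_j.$$
The result has law $\mu_j'$. Moreover $\|\varphi_j\|_4\lesssim\vartheta_j$ and $\|d\tilde\mu_j/d\mu_j\|_2\lesssim1$.

Let $M_j$ be the Markov operator for cell $j$, and let $M=\prod_jM_j$, so that $MF'=\mathbb E[F'(\omega')\mid\omega]$. For a pair of functionals $F,F'$, define
$$[F]=\|MF'-F\|_2,\qquad\langle F\rangle=\|\operatorname{Var}(F'\mid\omega)\|_2.$$
For a pair bounded by $f$, call $[F]/f+\langle F\rangle/f^2$ its *relative defect*.

**Product rule.** The relative defect of a product, measured against the product of the bounds, is at most $C$ times the sum of the relative defects. This follows from
$$M(F'\hat F')-F\hat F=\operatorname{Cov}(F',\hat F'\mid\omega)+(MF'-F)M\hat F'+F(M\hat F'-\hat F)$$
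and from $\operatorname{Var}(F'\hat F')\le2\hat f^2\operatorname{Var}F'+2f^2\operatorname{Var}\hat F'$.

**Lemma 7.** Suppose that, for $z$ in cell $j$, we have $|D_zF|,|D_zF'|\le S_j/k$ for all configurations and $[D_zF]\le J_j/k$, where $J_j\ge\vartheta_jS_j$. Then
$$\langle F\rangle\lesssim\frac1k\sum_j\vartheta_jS_j^2,\qquad[F]\lesssim|\mathbb EF-\mathbb EF'|+\Big(\frac1k\sum_jJ_j^2\Big)^{1/2}.$$
The first bound uses only the hypothesis involving $S_j$. For a second such pair,
$$|\operatorname{Cov}(F,\hat F)|\lesssim\frac1k\sum_jS_j\hat S_j,\qquad|\operatorname{Cov}(F,\hat F)-\operatorname{Cov}(F',\hat F')|\lesssim\frac1k\sum_j(J_j\hat S_j+S_j\hat J_j).$$

*Proof.* Let $Y$ be a function of cell $j$ with $|D_zY|\le S_j/k$. By (10), its centred $L^8$ norm under either $\mu_j$ or $\mu'_j$ is $\lesssim S_j/\sqrt k$. If $\vartheta_j<1$, Hölder's inequality then gives
$$\|M_jY-Y\|_2\lesssim\vartheta_jS_j/\sqrt k,\qquad\|\operatorname{Var}_{M_j}Y\|_2\le\big\|\varphi_j\,\tilde\mu_j\big((Y-Y(\omega_j))^2\big)\big\|_2\lesssim\vartheta_jS_j^2/k.$$
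The final variance bound also holds when $\vartheta_j=1$. Applying (11) conditionally on $\omega$ proves the bound on $\langle F\rangle$, and shows that
$$\mathbb E|\operatorname{Cov}(F',\hat F'\mid\omega)|\lesssim k^{-1}\sum_j\vartheta_jS_j\hat S_j.$$

Next we claim that
$$\|\partial_j(MF'-F)\|_2\lesssim J_j/\sqrt k,\qquad\|\partial_jMF'\|_2+\|\partial_jF\|_2\lesssim S_j/\sqrt k.$$
For $\vartheta_j=1$ this holds because $\partial_jMF'=0$. Otherwise put $Y=\prod_{i\ne j}M_iF'$, so that $MF'=(M_jY-Y)+Y$. The first summand was bounded above. For $z$ in cell $j$,
$$|D_zY|\le S_j/k,\qquad|D_zY-MD_zF'|\le2\varphi_jS_j/k.$$
Hence $\|D_z(Y-F)\|_2\lesssim J_j/k$. The Poincaré inequality in cell $j$ proves the claim.

The remaining assertions follow from (11) and the identity
$$\operatorname{Cov}(F',\hat F')=\operatorname{Cov}(MF',M\hat F')+\mathbb E\operatorname{Cov}(F',\hat F'\mid\omega).\qquad∎$$

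## 5. Replacing the walk by a local kernel

For every $x$ in the torus, let $P(x,\cdot)$ be uniform on the $k$ nearest points of $\omega\setminus\{x\}$, with tied points sharing their mass equally. Adding a point changes each row by at most $2/k$ in total variation norm.

Choose $h=h_n\to0$ so slowly that $kh^{d+2}\gg\log n$. Fix a grid of cubes of side comparable to $h$. Call $\omega$ *regular* if every cube contains $1\pm h$ times its expected number of points. By Chernoff's bound, regularity is robust. Configurations in this section are regular, so neighbour radii equal $r(x)+o(1)$ uniformly.

### 5.1 The kernel $H$

There are $\eta=\eta_m>0$, tending to zero as $m\to\infty$, such that for large $n$
$$|\lambda q(y)P^m(x,\{y\})-G(x,y)|\le\eta e^{-3|x-y|}\qquad(y\in\omega).\tag{13}$$

To see this, let $f_x$ be the uniform density on the ball of radius $r(x)$ about $0$. Counting points in the intersection of two balls gives
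$$\lambda q(y)P^2(x,\{y\})=f_x^{*2}(y-x)+o(1).$$
The function $f_x^{*2}$ is Lipschitz, so Riemann sums give the same statement with $2$ replaced by $m$. Both $P^m$ and $f_x^{*m}$ vanish beyond distance $C\sqrt m$.

As $m\to\infty$, the local limit theorem for bounded densities gives uniform convergence of $f_x^{*m}$ to the Gaussian. Also $f_x^{*m}(z)\le Ce^{-c|z|^2}$: split the sum into two halves, and use the density bound for one and Hoeffding's inequality for the other. This proves (13).

Use the submultiplicative norm
$$\|A\|_*=\sup_x\int e^{|x-y|}|A|(x,dy).$$
Put $V=P^m-G$ and $\xi=\omega/(\lambda q)-\mathrm{Leb}$. By (13), $V(x,dy)$ differs from $G(x,y)\xi(dy)$ by at most $C\eta$ in this norm. Regularity gives
$$\int G(x,u)G(u,y)\,\xi(du)=o(1)e^{-3|x-y|}.$$
Consequently
$$\|V\|_*\le C,\qquad|VG|\le C\eta e^{-3|x-y|},\qquad\|V^2\|_*\le C\eta.$$
For large $m$ we may therefore define
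$$R=(I-V)^{-1},\qquad H=RG.$$
Then $\|R\|_*\le C$, $H1=1$, and
$$|H-G|=|RVG|\le C\eta e^{-|x-y|}.\tag{14}$$

The signed kernel $H$ retains the stationary distribution exactly. If $\pi P=\pi$, then the probability density
$$\nu=\pi G=\pi(I-V)\quad\text{satisfies}\quad\nu H=\nu.\tag{15}$$

Moving $x$ or $y$ by at most $h$ changes $H(x,y)$ by $o(1)e^{-|x-y|}$. For $y$, use $H=RG$. For $x$, use $H=G+P^mH-GH$ and the fact that the two rows of $P$ differ by $o(1)$ in total variation.

### 5.2 Locality

Consider a product of boundedly many factors of bounded $*$-norm, followed by $G$. Its density is $\lesssim e^{-|x-y|}$. If one factor has nonzero rows only within bounded distance of $z$, the bound improves to $e^{-|x-z|-|z-y|}$. With two such factors, the exponent is the length of the corresponding path through both locations.

Comparing two configurations through their union shows that a row of $P_\omega-P_{\tilde\omega}$ has norm at most $2/k$ times the number of nearby points of $\omega\triangle\tilde\omega$. The resolvent identity therefore gives
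$$|H_\omega-H_{\tilde\omega}|(u,w)\lesssim\frac1k\sum_{z\in\omega\triangle\tilde\omega}e^{-|u-z|-|z-w|}.\tag{16}$$

Put $Y_z=kD_zH$. It is a sum of $m$ products, each containing the factor $kD_zP$. Compare it with $Y_z'=kD_zH'$ factor by factor, using the resolvent identity and $|G-G'|\lesssim(|x|/L)e^{-3|x-y|}$. This gives
$$|Y_z-Y_z'|(u,w)\lesssim e^{-(|u-z|+|z-w|)/2}\sum_je^{-|j-z|/2}\big(\mathbf 1_{\omega_j\ne\omega_j'}+\vartheta_j\big).\tag{17}$$

### 5.3 The first two moments

**Lemma 8.** The kernel $Q_1=\mathbb E[H\mid\text{regular}]$ satisfies hypothesis (a) of Proposition 5.

*Proof.* The size bound follows from (14).

To bound $Q_1-Q_1'$, couple $\omega,\omega'$ through a common process of intensity $\lambda\min(q,q')$. The expected number of unshared points in cell $j$ is $\lesssim k(1+|j|)/L$. The resolvent comparison of §5.2 gives $|Q_1-Q_1'|\lesssim\Psi_1/\Lambda$.

For the moments, first consider $P$. Let $r_k$ be the neighbour radius at $x$. Optional stopping, as the ball about $x$ grows, gives
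$$\mathbb EPf(x)=\frac\lambda k\,\mathbb E\int_{B(x,r_k)}fq.$$
Up to a negligible event, $\lambda\int_{B(x,r_k)}q$ has the Gamma distribution with shape $k$. Hence $\mathbb Er_k^{d+2}=r^{d+2}(1+O(1/k+1/L))$. Expanding $q$ shows that $\mathbb EP$ has moments
$$\beta/m+o(1/L)\qquad\text{and}\qquad\sigma^2I/m+O(1/k+1/L).$$

Now use the identity
$$H-I=W(P-I),\qquad W=R\sum_{i<m}P^i,\qquad W1=m.$$
For irregular configurations set $W=mI$ and $P=I$. Take $f(y)=y$ or $f(y)=y^{\otimes2}$. The corresponding moment of $Q_1$ at the origin is
$$(\mathbb EW)(\mathbb EP-I)f(0)+\mathcal C_f,$$
where $\mathcal C_f$ is the covariance term. Since $\|\mathbb EW\|_*\lesssim1$, the first summand is $\beta(0)+o(1/L)$ or $\sigma^2(0)I+O(1/k+1/L)$, respectively.

By (12),
$$\mathcal C_f=\frac\lambda{k^2}\int_0^1\!\!\int\mathbb E\big[(kD_zW)(\omega_s)\,(kD_zP)(\tilde\omega_s)f\big](0)\,q(z)\,dz\,ds.$$
The expression in brackets is $\lesssim(1+|z|)^2e^{-|z|}$, so $\mathcal C_f=O(1/k)$. This settles the second moment, because $\ell/k+\ell/L\to0$.

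For $f(y)=y$, reflection gives $\mathcal C_f'=-\mathcal C_f$. Couple each of the three processes in (12) with its primed version so that they differ in cell $j$ with probability $\lesssim\vartheta_j$. This is possible by thinning the coupling of §4. As in (17), the two bracketed expressions differ in mean by
$$\lesssim(1+|z|)^2e^{-|z|/2}\sum_je^{-|j-z|/2}\vartheta_j.$$
Also $|q-q'|(z)\lesssim|z|/L$. Thus $|\mathcal C_f|\lesssim k^{-1}\sqrt k/L=o(1/L)$. ∎

## 6. The multiscale induction

Write $H_s=H^s$.

**Proposition 9.** There is $C_1=C_1(d,p)$ such that, for every large $m$, the following event is robust: $\omega$ is regular and $|H_s-T_s|_s^\Phi\le C_1\eta$ for all $s\le L^2$.

*Proof.* Take $C_1$ large in terms of the constants $C$ in (14) and Proposition 5. Then take $m$ so large that $C_1\eta\le1$.

For dyadic $\tau$, let $\mathcal G_\tau$ be the stated event restricted to $s\le\tau$. By (14), $\mathcal G_1$ is just regularity. For $\tau<s\le2\tau$, define
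$$Q_s=\mathbb E[H_s\mid\mathcal G_\tau].$$
Assume inductively that $\mathcal G_\tau$ is robust and that (b) holds for $s\le\tau$. Proposition 5 then gives
$$|Q_s-Q_s'|_s^\Psi\le C_m+1\qquad(s\le\tau).\tag{18}$$
Steps 1–3 use only (18) and the definition of $\mathcal G_\tau$. The constants they produce in (b) are therefore the same at every scale.

**Step 1: sensitivity.** An *entry* at $(s,x,y)$ is either a value $H_s(x,y)$ or a difference
$$\sqrt s\,\big(H_s(\hat x,y)-H_s(x,y)\big),\qquad|\hat x-x|\le1.$$
On $\mathcal G_\tau$, every entry with $s\le2\tau$ is bounded by $C\Phi_s(x,y)$, by (4).

For $\omega,\tilde\omega\in\mathcal G_\tau$, telescoping and $H1=1$ give
$$(H_s-\tilde H_s)(x,y)=\sum_{a+b=s+1}\iint H_{a-1}(x,u)\,(H-\tilde H)(u,w)\,\big[\tilde H_{b-1}(w,y)-\tilde H_{b-1}(u,y)\big]\,du\,dw.\tag{19}$$
Here $a,b\ge1$. For $a=1$ omit the first factor and set $u=x$. For $b=1$ omit the last factor and set $w=y$.

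The last factor is a sum of at most $1+|u-w|$ difference entries, divided by $\sqrt{b-1}$. Moving the arguments of the envelopes to $z$ costs a polynomial in $|u-z|+|w-z|$, which the exponential in (16) absorbs. Thus each entry $F$ satisfies
$$|F(\omega)-F(\tilde\omega)|\lesssim\frac1k\sum_{z\in\omega\triangle\tilde\omega}S(z),\qquad S(z)=\sum_{a+b=s+1}c_{ab}\,\Phi_a(x,z)\Phi_b(z,y),\tag{20}$$
where $c_{ab}=b^{-1/2}$ for values and $c_{ab}=(s/ab)^{1/2}$ for differences.

Inequality (20) holds for every pair in $\mathcal G_\tau$. McShane's formula therefore extends $F$ to all configurations with the same Lipschitz bound. Truncate the extension at $\pm C\Phi_s(x,y)$. From now on, entries mean these extensions, and likewise for primed entries. Their means agree with the entries of $Q_s,Q_s'$ up to negligible errors.

Put $U(x,z)=\sum_{a\le s}a^{-1/2}\Phi_a(x,z)$. Since $c_{ab}\lesssim\min(a,b)^{-1/2}$, (3) gives
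$$S(z)\lesssim\Phi_s(x,y)\big(U(x,z)+U(z,y)\big).$$
We have $U\lesssim v$ and
$$\int U(x,z)^2\Big(1+\frac{|z-x|}{\sqrt s}\Big)^2dz\lesssim\sum_{a,\bar a\le s}(a\bar a)^{-1/2}(a+\bar a)^{-d/2}\lesssim v.$$
Consequently, for $i=0,1,2$,
$$\sup S\lesssim v\,\Phi_s(x,y),\qquad\int\theta_s(x,y,z)^iS(z)^2dz\lesssim v\,\theta_s(x,y)^i\Phi_s(x,y)^2.\tag{21}$$
Both $S$ and $\theta_s$ vary by bounded factors within a cell, so sums over cells are comparable to integrals.

**Step 2: comparison with the reflection.** Over all entries with $s\le\tau$ and all $z$, put
$$B=\sup\frac{[F]}{\Psi_s(x,y)},\qquad\tilde B=\sup\frac{k[D_zF]}{\theta_s(x,y,z)S(z)}.$$
Both are finite. Lemma 7, (18) and (21) give
$$B\lesssim1+\sqrt{v/k}\,(1+\tilde B).\tag{22}$$
They also give $\langle F\rangle\lesssim\theta_s(x,y)\Phi_s(x,y)^2$. The same bound holds for $F(\cdot+z)$, which has the same Lipschitz bound.

Apply (19) to the pair $\omega+z,\omega$, and to the primed pair. Outside a negligible event, this expresses $kD_zF$ as a sum of integrals of products of three factors. Their relative defects are as follows.

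- The first factor is an entry evaluated at $\omega+z$. Writing it as the entry at $\omega$ plus its increment, and using (21), gives relative defect $\lesssim(1+B+\tilde Bv/k)\,\theta_s(x,u,z)$.
- The second is $Y_z(u,w)$, set to zero when undefined. Measured against the exponential in (17), its relative defect is $\lesssim\theta_s(z)$. Indeed, $\|\mathbb P(\omega_j\ne\omega_j'\mid\omega)\|_2\lesssim\vartheta_j$.
- Each difference entry in the third factor has relative defect $\lesssim(1+B)\,\theta_s(u,w,y)$.

Apply the product rule and integrate as in Step 1. We obtain
$$\tilde B\lesssim1+B+\tilde Bv/k.$$
Since $v/k\to0$, this and (22) imply $B+\tilde B\lesssim1$.

**Step 3: the semigroup defect.** Let $\tau<s\le2\tau$, $s_1=\lfloor s/2\rfloor$ and $s_2=\lceil s/2\rceil$. Up to a negligible error,
$$E_s(x,y)=\int\operatorname{Cov}\big(H_{s_1}(x,u),H_{s_2}(u,y)\big)\,du.$$
By Lemma 7, its absolute value is
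$$\lesssim\frac1k\sum_{\substack{a+b=s_1+1\\ \bar a+\bar b=s_2+1}}c_{ab}\,\bar b^{-1/2}\iint\Phi_a(x,z)\Phi_b(z,u)\Phi_{\bar a}(u,z)\Phi_{\bar b}(z,y)\,du\,dz.$$
The same bound, with the second choice of $c_{ab}$, holds for the difference entries of $E_s$. By (4), the double integral is
$$\lesssim(b+\bar a)^{-d/2}\Phi_{a+\bar b}(x,y)\lesssim\big((a+\bar b)^{-d/2}+(b+\bar a)^{-d/2}\big)\Phi_s(x,y).$$
The last step uses $\Phi_{a+\bar b}\le(s/(a+\bar b))^{d/2}\Phi_s$ and $a+b+\bar a+\bar b=s+2$.

For values, split the sum at $a=s_1/2$:
$$\sum(b\bar b)^{-1/2}(a+\bar b)^{-d/2}\lesssim s^{-1/2}\sum_{i\le s}i^{(1-d)/2}+s^{1-d/2}\lesssim\alpha_s.$$
The sum containing $(b+\bar a)^{-d/2}$ is symmetric.

For differences, put $i=\min(a,b)$ and $\bar\imath=\min(\bar a,\bar b)$. The whole sum is
$$\lesssim\sum_{i,\bar\imath\le s}(i\bar\imath)^{-1/2}(i+\bar\imath)^{-d/2}\lesssim v.$$

For $E_s-E_s'$, use the last assertion of Lemma 7 and $\tilde B\lesssim1$. This inserts the weight $\theta_s(x,y,u,z)$ into the double integral. By the weighted form of (4), the effect is to replace $\Phi_s$ by $\Psi_s$. Hence (b) holds for $s\le2\tau$.

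**Step 4: concentration.** Proposition 5 now gives $|Q_s-T_s|_s^\Phi\le C\eta+o(1)$ for $s\le2\tau$. By (10) and (21), each entry satisfies
$$\mathbb P\big(|F-\mathbb EF|>\eta\Phi_s(x,y)\big)\le2e^{-c_m\eta^2k/v}.$$
This is negligible by (5). Take a union bound over $s$ and an $h$-net of triples $(x,\hat x,y)$, which has polynomial size.

On $\mathcal G_\tau$, moving to the net changes an entry by $o(\Phi_s)$. For $y$, this follows from $H_s=H_{s-1}H$ and the continuity bound in §5.1. For $x$ and $\hat x$, use $H_s=HH_{s-1}$: the change in a row of $H$ has mass zero and size $o(1)e^{-|x-\cdot|}$, so it changes $H_s$ by $o(s^{-1/2}\Phi_s)$. The same bounds hold for $Q_s$ by averaging. Finally, adding any one point changes an entry by $O(v/k)\Phi_s=o(\Phi_s)$.

Thus $\mathcal G_{2\tau}$ is robust. The failure probability has increased only by the additive union bound, which is uniformly negligible. There are $O(\ell)$ scales, so the induction closes. ∎

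## 7. Proofs of the main results

The Poisson process has exactly $n$ points with probability at least $c/\sqrt n$. Negligible probabilities therefore remain negligible for the original sample, and the Borel–Cantelli lemma applies.

### Proof of Theorem 1

Work on the event of Proposition 9. Let $\pi$ be any stationary distribution, and put $\nu=\pi G$ and $t=\lfloor L^2\rfloor$. By (15),
$$\|\nu-\nu T_t\|_\infty=\|\nu(H_t-T_t)\|_\infty\le C\eta L^{-d}.$$
Since $T_t\ge cL^{-d}$, we get $\|\nu-\rho\|_1\le C\eta+(1-c)\|\nu-\rho\|_1$. Since also $T_t\le CL^{-d}$, it follows that
$$\|\nu-\rho\|_\infty\le C\eta L^{-d}.$$
In particular, $\pi$ gives mass at most $CL^{-d}$ to every unit ball, because $G\ge c$ at distances at most one. Integrating (13) against $\pi$ now gives
$$|\lambda q(y)\pi(y)-\rho(y)|\le C\eta L^{-d}\qquad(y\in\omega).$$
Equivalently, $\max_i|n\pi(X_i)-p_*(X_i)|\le C\eta_m$. Let $m\to\infty$.

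For large $n$, every stationary distribution is thus positive at every vertex. So there is no proper closed class, and the graph is strongly connected. ∎

### Proof of Corollary 3

The density statement follows from Theorem 1 and $n^{-1}\sum_j1/p(X_j)\to1$. The assigned edge lengths are therefore $1+o(1)$ times the true neighbour radii, uniformly. This gives the lower bound on path lengths.

By regularity, from any vertex one can either reach the target in one step or get closer to it by $1-o(1)$ times the neighbour radius. This gives the upper bound. ∎

### Proof of Theorem 2

Use the scaling $m=1$. Fix small constants $\gamma>0$ and $h\ll\gamma$. Choose at least $cn/k$ well-separated balls $B(x,3r)$, where $r=r(x)$, and cover each by disjoint cubes of side $hr$.

Consider the following event for one ball. Each cube meeting $B(x,r)$ has $1\pm h$ times its mean count, and each other cube has $(1+\gamma)(1\pm h)$ times its mean count. By Stirling's formula, its probability is at least
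$$e^{-(C\gamma^2+o(1))k}\ge n^{-1/2}$$
if $\gamma$ is small. By independence, it occurs for some ball except with negligible probability.

Take a vertex $y$ in the central cube of that ball. Put $\gamma_1=\gamma/(10d)$ and $r_1=(1-\gamma_1)r$. If $|w-y|\ge r_1$, then $B(w,|w-y|)$ contains a ball of radius $r_1$ with $y$ on its boundary. At least a quarter of this smaller ball lies in the enriched cubes. It therefore contains at least
$$k(1-\gamma_1)^d(1+\gamma/4)(1-Ch)>k+1$$
points, and there is no edge from $w$ to $y$.

So all in-neighbours of $y$ lie in $B(y,r_1)$, and there are at most $(1-\gamma_1/2)k$ of them. If the uniform error were at most $\varepsilon$, stationarity at $y$ would give
$$p_*(y/L)-\varepsilon\le(1-\gamma_1/2)\big(p_*(y/L)+\varepsilon+o(1)\big).$$
This is false for small fixed $\varepsilon$. ∎

### Proof of Theorem 4

**A Green function on the torus.** Let $\Gamma_0$ be the Green function of the limiting diffusion on the unit torus, namely the time integral of its heat kernel minus its invariant density. Put $t_n=(n/k)^{2/d}=mL^2$. For a vertex $y$, define
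$$f=\lambda q(y)P^m(\cdot,\{y\}),\qquad u=\sum_{t\ge0}(H_tRf-\pi f),\qquad g_y=\sum_{i<m}P^i\Big(\mathbf 1_y+\frac u{\lambda q(y)}\Big).$$
Note that $\pi f=\nu Rf$. By (13), (14) and Proposition 9,
$$|H_tRf-T_{t+1}(\cdot,y)|\le C\eta\,\Phi_{t+1}(\cdot,y)\qquad(0\le t<L^2).$$
At time $\lfloor L^2/2\rfloor$, both $H_t$ and $T_t$ contract oscillations by a factor $1-c$, and they differ by at most $C\eta$ in operator norm. So the series for $u$ converges. Its terms with $t\ge L^2$ differ from $T_{t+1}(\cdot,y)-\rho(y)$ by a total of at most $C\eta L^{2-d}$.

The identity $I-P^m=(I-V)(I-H)$ gives $(I-P)g_y=\mathbf 1_y-\pi(y)$. Summing the estimates above, and returning to unit-torus coordinates, gives for large $n$
$$\Big|\frac n{t_n}g_y(x)-\frac{\Gamma_0(x,y)}{p(y)}\Big|\le C_\varepsilon\eta\qquad(|x-y|\ge\varepsilon).\tag{23}$$

**Localization.** Now let $p$ be a density on $\mathbb R^d$. Take small concentric balls $B_1\Subset B_2\Subset B_3\Subset B_4\Subset U$. Extend $p|_{B_4}$ to a smooth positive density on the unit torus, and couple the two samples to agree in $B_4$. For large $n$, the two walks have the same transitions from $B_3$.

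Write $\hat\pi$ for the stationary distribution on the torus, and $\mathsf T$ for the exit time from $B_3$. By optional stopping, the expected number of visits to $y$ before exit is
$$N(x,y)=g_y(x)-\mathbb E_xg_y(\text{exit point})+\hat\pi(y)\,\mathbb E_x\mathsf T.\tag{24}$$

The function $\Gamma_0(\cdot,y)$ tends to $+\infty$ at $y$ if $d\ge2$, and has its strict maximum there if $d=1$. Fix a small $\varepsilon$ and take $m$ large. Then (23) and (24) give $N(x,y)\ge c\,t_n/n$ whenever $x$ is near $\partial B_2$ and $\varepsilon\le|x-y|\le2\varepsilon$. Summing over such vertices $y$ gives $\mathbb E_x\mathsf T\ge c\,t_n$. Here and below, constants may depend on the balls.

Run the Euclidean walk in stationarity under any stationary $\pi$. No closed class lies inside $B_3$, because the torus walk is irreducible. Let $\psi(x)$ be the probability that, at time zero, the walk is at $x$ and is entering $B_2$ for the first time since it was last outside $B_3$. Then $\psi$ is supported within $o(1)$ of $\partial B_2$. Decomposing into excursions gives
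$$\pi(y)=\sum_x\psi(x)N(x,y)\quad(y\in B_1),\qquad\sum_x\psi(x)\,\mathbb E_x\mathsf T\le1.$$
In particular $\sum_x\psi(x)\le C/t_n$. For vertices $y,\hat y\in B_1$, (23), (24) and the smoothness of $\Gamma_0$ off the diagonal now give
$$n|\pi(y)-\pi(\hat y)|\le C|y-\hat y|+C\eta_m+n|\hat\pi(y)-\hat\pi(\hat y)|.$$
By Theorem 1, the last term is at most $C|y-\hat y|+o(1)$. Let $n\to\infty$ and then $m\to\infty$. Covering a compact subset of $U$ by finitely many balls $B_1$ finishes the proof. ∎
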